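\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A valence formula for the Habiro ring]{A valence formula for the Habiro ring and congruences for quantum modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Congruences like those of the Fishburn numbers have been proved for many quantum modular forms, by way of partial theta functions. We ask what can be said when no theta function is given. We prove an asymptotically sharp valence formula for the Habiro ring: if the $j$-th Taylor coefficient of an element at the roots of unity of order $c$ grows at most like $c^kj!(c^2/V)^j$, then either the element is a Laurent polynomial or $V\le e^\gamma k+O(k^{2/3}+1)$. Thus quantum modular forms have the smallest type of growth that the Habiro ring allows. We then show that any sufficiently large system of Fishburn-type congruences cuts out a module of finite rank, and that the proportion $50\%$ in the known congruences is optimal. Finally, we show that a cusp form of half-integral weight whose Eichler integral satisfies the full set of Fishburn-type congruences at $q=1$ is a combination of unary theta series.
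\end{abstract}

\maketitle

\section{Introduction and statement of results}

The quantum modular forms of Zagier \cite{Zagier-Clay} are functions on the rational numbers, or on the roots of unity, whose failure to be modular is better behaved than they are. The definition is flexible, and it comes with no valence formula and no dimension formula. Many of the examples are nevertheless highly arithmetic. The best known is Kontsevich's function $\sum_{n\ge0}(q;q)_n$, where $(q;q)_n:=(1-q)\cdots(1-q^n)$. Its expansion at $q=1$,
\[
\sum_{n\ge0}(q;q)_n=\sum_{n\ge0}\xi(n)(1-q)^n,
\]
defines the Fishburn numbers, and Zagier's strange identity \cite{Zagier} identifies it with the Eichler integral of Dedekind's $\eta$-function.

Andrews and Sellers \cite{AS} found linear congruences for $\xi(n)$, which were extended by Garvan \cite{Garvan}, Straub \cite{Straub}, and Ahlgren and Kim \cite{AK}. For instance,
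\[
\xi\left(p^An-1\right)\equiv0\pmod{p^A}\qquad\text{whenever }\left(\frac{-23}{p}\right)=-1 .
\]
This led to the following problem, which is recorded in \cite{GKR}.

\begin{question}[Garvan, Straub]
Is there a general theory of congruences of this kind for quantum modular forms?
\end{question}

Guerzhoy, Kent and Rolen \cite{GKR} used $p$-adic measures to prove such congruences for Eichler integrals of unary theta series. They noted that for other cusp forms of half-integral weight not even the algebraicity of the Taylor coefficients is known. Further families were treated in \cite{AKL,Bijaoui,Goswami}. In all of these works the congruences are derived from a partial theta function which is given in advance.

Here we start instead from the two properties which the examples from knot theory have in common. The first is that they belong to the Habiro ring \cite{Habiro}
\[
\cH:=\varprojlim_n\Z[q]/((q;q)_n).
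\]
An element $F\in\cH$ has a formal expansion
\[
F(\zeta e^{-t})=\sum_{j\ge0}F_j(\zeta)t^j,\qquad F_j(\zeta)\in\Q(\zeta),
\]
at every root of unity $\zeta$. Membership in $\cH$ amounts to a system of Kummer-type congruences among the $F_j(\zeta)$ (see \cite{GSWZ} for this point of view). The second property is the size of these coefficients.

\begin{definition}
For $k\ge0$ and $V>0$, let $\cH(k,V)$ be the set of $F\in\cH$ such that for every $\varepsilon>0$,
\begin{equation}\label{growth}
|F_j(\zeta)|\le C_\varepsilon\,c^{k+\varepsilon}e^{\varepsilon j}\,j!\left(\frac{c^2}{V}\right)^j
\end{equation}
for all $j\ge0$, all $c\ge1$ and all $\zeta$ of order $c$. We say that $F$ has {\bf quantum modular growth} if it lies in some $\cH(k,V)$.
\end{definition}

Each $\cH(k,V)$ is a module over $\Z[q^{\pm1}]$ and contains this ring. For a quantum modular form, $k$ plays the role of the weight, and $V/4\pi^2$ that of the order of vanishing at the cusps of the underlying modular form. For example, Kontsevich's function lies in $\cH(3/2,4\pi^2/24)$ (see Section \ref{Examples}). Our first result says that integrality alone, with no transformation law, bounds the order of vanishing in terms of the weight. Let $\gamma$ denote Euler's constant.

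\begin{theorem}\label{valence}
Let $k\ge0$ and $V>0$. Then the following are true.
\begin{enumerate}
\item If $k\le e^{-\gamma}V-7V^{2/3}$, then $\cH(k,V)=\Z[q^{\pm1}]$.
\item If $k\le e^{-\gamma}V$, then $\cH(k,V)$ is countable.
\item If $k\ge e^{-\gamma}V+\frac52$, then $\cH(k,V)$ has the cardinality of the continuum.
\end{enumerate}
\end{theorem}

\noindent{\it Two remarks.}

\noindent 1) By (1) and (3), the least weight of an element other than a Laurent polynomial is asymptotic to $e^{-\gamma}V$. So $e^\gamma/4\pi^2$ takes the place of the constant $1/12$ in the classical valence formula.

\smallskip
\noindent 2) Habiro showed that an element of $\cH$, like an analytic function, is determined by any one of its Taylor series. Theorem \ref{valence} supplies the corresponding Liouville theorem.

\smallskip
Let $\theta:=q\,\frac{d}{dq}$, so that $\theta^jF(\zeta)=(-1)^jj!F_j(\zeta)$. In the examples these numbers are values of twisted Dirichlet series at $s=-j$. A functional equation of degree $d$ makes such values grow like $(c^jj!)^d$, and quantum modular growth is the case $d=2$.

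\begin{corollary}\label{gap}
Let $F\in\cH$ and $d<2$. Suppose that there is a $C$ with
\[
|\theta^jF(\zeta)|\le C^{j+1}c^C\left(c^jj!\right)^d
\]
for all $j$, $c$ and all $\zeta$ of order $c$. Then $F$ is a Laurent polynomial.
\end{corollary}

\begin{remark}
Kontsevich's function shows that this fails for $d=2$. The corollary may be compared with the theorem of Kaczorowski and Perelli \cite{KP} that the Selberg class has no elements of degree $1<d<2$. Here congruences replace the functional equation.
\end{remark}

We now turn to the Question. For a prime $p$, every $F\in\cH$ has a unique \emph{$p$-dissection}
\[
F(q)=\sum_{a=0}^{p-1}q^aF_{(a)}(q^p),\qquad F_{(a)}\in\cH .
\]
For any power series $F$ in $1-q$ and any $B\in\Z$, define $H_B(n)$ by
\begin{equation}\label{HB}
q^{B-1}F(q)=\sum_{n\ge0}H_B(n)(1-q)^n .
\end{equation}
By Lemma \ref{support} below, $F_{(a)}=0$ if and only if
\[
H_B\left(p^An-1\right)\equiv0\pmod{p^A}\qquad\text{for all }A,n\ge1\text{ and all }B\equiv-a\pmod p .
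\]
So the number $z_p(F)$ of vanishing components counts the families of Fishburn-type congruences for $F$ at $p$. For Kontsevich's function, $z_p\ge(p-1)/2$ for all $p\ge5$. In the next theorem nothing is assumed about which components vanish.

\begin{theorem}\label{congruences}
The following are true.
\begin{enumerate}
\item Let $Q$ be squarefree. For each prime $p\mid Q$ choose a nonempty set $S_p\subset\{0,\dots,p-1\}$, and put $z_p:=p-|S_p|$. Suppose that
\[
\sum_{p\mid Q}\frac{(z_p-3)\log p}{p^2}>\log\frac{e^\gamma(k+5)}{V}.
\]
Then the $F\in\cH(k,V)$ with $F_{(a)}=0$ for all $p\mid Q$ and $a\notin S_p$ form a module of finite rank over $\Z[q^Q]$.
\item Only countably many $F\in\cH$ of quantum modular growth satisfy
\[
\sum_p\frac{z_p(F)\log p}{p^2}=\infty .
\]
\item Suppose that $F\in\cH$ is not a Laurent polynomial and that $|F_j(1)|\le C^{j+1}j!$ for some $C$. Then, along an unbounded sequence of $x$,
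\[
\sum_{p\le x}\frac{z_p(F)\log p}{p^2}\le\frac12\log x+O(1).
\]
\end{enumerate}
\end{theorem}

\noindent{\it Two remarks.}

\noindent 1) The sum in (2) diverges as soon as a fixed positive proportion of the components vanish for a set of primes of positive density. In that case, for any $k$ and $V$, finitely many of the primes already satisfy the hypothesis of (1).

\smallskip
\noindent 2) Since $\sum_{p\le x}p^{-1}\log p=\log x+O(1)$, part (3) says that the average proportion of vanishing components cannot stay above any number greater than $1/2$. By a theorem of Garoufalidis and L\^e \cite{GL}, its growth hypothesis holds for the Kashaev invariant of every knot and for the unified invariant of every integral homology sphere.

\smallskip
Our last result concerns the Eichler quantum modular forms of Bringmann and Rolen \cite{BR}. It uses only the expansion at $q=1$ and does not assume membership in $\cH$. The Eichler integral of a cusp form $f=\sum_{n\ge1}a(n)q^n$ of weight $w$ is $\widetilde f(q):=\sum_{n\ge1}a(n)n^{1-w}q^n$. It has an asymptotic expansion $\widetilde f(q)\sim\sum_{n\ge0}H(n)(1-q)^n$ as $q\to1^-$, and we define $H_B(n)$ from this series by \eqref{HB}. A \emph{unary theta series} is a series $\sum_{n\in\Z}\chi(n)n^\nu q^{rn^2}$ with $\chi$ periodic, $\nu\in\{0,1\}$ and $r\in\Q_{>0}$.

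\begin{theorem}\label{eichler}
Let $f\neq0$ be a cusp form of half-integral weight $w$ on $\Gamma_0(N)$, $4\mid N$, with Dirichlet character. Suppose that there are positive integers $\Delta$ and $d$ such that $\Delta^{n+1}H(n)\in\Z$ for all $n$, and such that
\[
B\cdot H_B\left(p^An-1\right)\equiv0\pmod{p^A}\qquad(A,n\ge1)
\]
for all primes $p\nmid\Delta$ and all integers $B$ for which $-dB$ is not a square in $\Z_p$. Then $w\in\{\frac12,\frac32\}$, and $f$ is a linear combination of unary theta series.
\end{theorem}

\begin{remark}
The form $f$ may have complex coefficients, so it may first be divided by any period. The congruences say that the $p$-adic measure attached to $\widetilde f$ is supported on $d$ times the squares. After a normalization of the exponents, this is the property from which the congruences of \cite{GKR} are derived.
\end{remark}

These results do not answer the Question completely. We do not determine the countable set in Theorem \ref{congruences} (2); a conjecture is stated in Section \ref{Examples}. Condition \eqref{growth} excludes the exponential growth expected of hyperbolic knots, so that for these only Theorem \ref{congruences} (3) is available. Without the congruences, the algebraicity problem for $H(n)$ remains open.

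Our methods have several sources. Theorem \ref{valence} is in the spirit of the results of Hall \cite{Hall} and Ruzsa on integer sequences which preserve congruences. We construct auxiliary functions by the box principle of Perelli and Zannier \cite{PZ}, and we pass from a bound on a rank to a differential or algebraic equation as in the work of Andr\'e \cite{Andre} and of Calegari, Dimitrov and Tang \cite{CDT}. The main new point is that all roots of unity are used at once, in an order adapted to \eqref{growth}, although the Taylor series may all diverge. The divisibility estimates in Section \ref{ProofCong} are related to Bhargava's factorials \cite{Bhargava}, and Theorem \ref{congruences} (3) is an analogue of Gallagher's larger sieve \cite{Gallagher}.

In Section \ref{Prelim} we estimate a family of Newton bases of $\cH$ and deduce a criterion for linear dependence. Theorem \ref{valence} and Corollary \ref{gap} are proved in Section \ref{ProofValence}, Theorem \ref{congruences} in Section \ref{ProofCong}, and Theorem \ref{eichler} in Section \ref{ProofEichler}. Section \ref{Examples} treats the example of torus knots.

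\section{Preliminaries}\label{Prelim}

We use two theorems of Habiro \cite[Theorems 5.2 and 6.2]{Habiro}: an element of $\cH$ is zero if its Taylor series at one root of unity is zero, and also if it vanishes at every root of unity. In particular, $\cH$ is a domain. If $D$ is a product of cyclotomic polynomials $\Phi_c$, then $\cH/D\cH=\Z[q]/(D)$.

Unless stated otherwise, $\zeta$ denotes a root of unity of order $c$. For a function $\alpha$ on the roots of unity of order $c$, we write $\|\alpha\|$ for the geometric mean of the $\varphi(c)$ numbers $|\alpha(\zeta)|$. If $\alpha(\zeta)$ is a nonzero element of $\Z[\zeta]$ and the other values are its conjugates, then $\|\alpha\|\ge1$. The letter $C$ denotes constants which may change from line to line.

\subsection{Newton bases of the Habiro ring}

Fix a real number $\kappa>0$. Order the pairs $(c,j)$ with $c\ge1$ and $j\ge0$ by increasing value of
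\[
\tau(c,j):=c(j+\kappa),
\]
breaking ties in any way. Let $m_d$ be the number of pairs $(d,i)$ which precede $(c,j)$, and put
\[
D_{c,j}:=\prod_{d\ge1}\Phi_d^{\,m_d}.
\]
Then $m_c=j$, $m_d\ge m_{dn}$ for all $n\geq 1$, and
\begin{equation}\label{md}
\left|m_d-\tau(c,j)/d\right|\le\kappa+1 .
\end{equation}
Write $D_{c,j}(\zeta e^{-t})=\delta(\zeta)t^j+O(t^{j+1})$ and $W(c,j):=\|\delta\|$. The \emph{leading pair} of a nonzero $F\in\cH$ is the first pair $(c,j)$ with $F_j(\zeta)\neq0$.

\begin{lemma}\label{divisibility}
The following are true.
\begin{enumerate}
\item If $F$ has leading pair $(c,j)$, then $F=D_{c,j}F^*$ with $F^*\in\cH$, and $F_j(\zeta)=\delta(\zeta)F^*(\zeta)$. In particular, $\|F_j\|\ge W(c,j)$.
\item The ideal $\delta(\zeta)\Z[\zeta]$ contains a positive integer which is at most $cW(c,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The remainder of $F$ modulo $D_{c,j}$ is a polynomial of degree less than $\deg D_{c,j}$ which vanishes to order at least $m_d$ at the roots of each $\Phi_d$. So it is zero, and (1) follows.

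Up to a root of unity, $\delta(\zeta)$ is a product of differences of roots of unity. The valuation of such a difference is the same at all primes above $p$. Let $v_p$ be this common valuation of $\delta(\zeta)$, normalized so that $p$ has valuation $1$. Then $W(c,j)=\prod_pp^{v_p}$, and $v_p\in\Z$ for $p\nmid c$. The integer $\prod_pp^{\lceil v_p\rceil}$ proves (2).
\end{proof}

Let $\psi=\Gamma'/\Gamma$ and $V_\kappa:=e^{\gamma+\psi(\kappa)}$. The standard bounds for $\psi$ give
\begin{equation}\label{Vkappa}
e^\gamma\left(\kappa-\tfrac12\right)<V_\kappa<e^\gamma\kappa .
\end{equation}
The next lemma shows that $W(c,j)$ has exactly the shape of \eqref{growth}.

\begin{lemma}\label{size}
As $\tau(c,j)\to\infty$, we have
\[
W(c,j)=c^\kappa\,j!\left(\frac{c^2}{V_\kappa}\right)^je^{o(j+\log c)} .
\]
\end{lemma}

\begin{proof}
Put $x:=j+\kappa$ and $s(c):=\sum_{p\mid c}\frac{\log p}{p-1}$, and note that $s(c)=o(\log c)$ as $c\to\infty$. The discriminant of $\Phi_c$ gives $\log\|\Phi_c'\|=\log c-s(c)$. For $d<d'$, the resultant of $\Phi_d$ and $\Phi_{d'}$ has absolute value $p^{\varphi(d)}$ if $d'/d$ is a power of a prime $p$, and $1$ otherwise \cite{Apostol}. With $\Lambda$ the von Mangoldt function, we obtain
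\begin{equation}\label{threeterms}
\log W(c,j)=j\big(\log c-s(c)\big)+\sum_{n\mid c}\Lambda(n)\frac{\varphi(c/n)}{\varphi(c)}m_{c/n}+\sum_{n\ge2}\Lambda(n)m_{cn}.
\end{equation}

Let $p^e\,\|\,c$. Then $p^r\varphi(c/p^r)/\varphi(c)$ equals $1$ for $1\le r<e$ and $p/(p-1)$ for $r=e$. Since $m_{c/n}=nx+O(1)$ by \eqref{md}, the middle term of \eqref{threeterms} is $x(\log c+s(c))+O(s(c))$. So the first two terms add up to $(2j+\kappa)\log c+O(s(c))$.

The last term lies between $S_\kappa(x-1)$ and $S_\kappa(x)$, where
\[
S_\kappa(x):=\sum_{i\ge0}\Psi\left(\frac{x}{i+\kappa}\right),\qquad\Psi(y):=\sum_{n\le y}\Lambda(n).
\]
Chebyshev's identity states that $S_1(x)=\log\lfloor x\rfloor!$. We compare $S_\kappa$ with $S_1$. Let $K=\lceil\kappa\rceil$ and $I>2K$. As $\Psi$ is increasing, the parts of the two sums with $i\ge I$ differ by at most $K\Psi(x/(I-K))=O(x/I)$. By the prime number theorem, the parts with $i<I$ differ by
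\[
x\sum_{i<I}\left(\frac1{i+\kappa}-\frac1{i+1}\right)+o(x).
\]
The last sum tends to $-\gamma-\psi(\kappa)$ as $I\to\infty$. Hence the last term of \eqref{threeterms} is $\log j!-j\log V_\kappa+o(j)+O(1)$, uniformly in $c$.
\end{proof}

\subsection{A criterion for linear dependence}

Let $Q\ge1$ and $K\ge0$. We say that a $\Z[q^Q]$-submodule $\cM$ of $\cH$ has \emph{gain} $K$ if for every $\kappa$ there is a $C_0$ such that
\[
\|F_j\|\ge W'(c,j):=C_0^{-1}e^{Kj}W(c,j)
\]
whenever $F\in\cM$ has leading pair $(c,j)$. By Lemma \ref{divisibility}, $\cH$ itself has gain $0$, with $Q=1$.

\begin{theorem}\label{criterion}
Let $\cM$ be a $\Z[q^Q]$-module of gain $K$, and let $F^{(1)},\dots,F^{(r)}\in\cM$. Let $k,b\ge0$ and $\lambda,h>0$. Suppose that the functions
\[
M_j(\zeta):=1+\sum_{s=1}^r\sum_{i=0}^j\left|F^{(s)}_i(\zeta)\right|\left(\frac{\lambda}{c^2(j+1)}\right)^i
\]
satisfy
\begin{equation}\label{majorant}
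\|M_j\|\le Cc^ke^{bj}
\end{equation}
for all $c$ and $j$, and that
\begin{equation}\label{condition}
\log\lambda+K>1+b+\frac{2Q\lambda}{rh}+\gamma+\log(k+h+3).
\end{equation}
Then $F^{(1)},\dots,F^{(r)}$ are linearly dependent over $\Z[q^Q]$.
\end{theorem}

\begin{remark}
If all the $F^{(s)}$ lie in $\cH(k-1,V)$, then \eqref{majorant} holds with $\lambda=eV$ and every $b>0$. Indeed, $i!\le(i+1)^{i+1}e^{-i}$, so that $i!\,(e/(j+1))^i\le j+1$ for $i\le j$.
\end{remark}

\begin{proof}
Take $\kappa:=k+h+3$. Let $N$ be large, and put $a:=\lceil2N^2/(rh)\rceil$ and $H:=\lceil N^h\rceil$. Constants below do not depend on $N$. Consider the elements
\[
G=\sum_{s=1}^rA_s(q^Q)F^{(s)}\in\cM,
\]
where the $A_s$ have degree less than $a$ and integer coefficients of absolute value less than $H$.

We first bound $G_j(\zeta)$. Write $\tau=\tau(c,j)$, and put
\[
R:=\max(1,N/\tau),\qquad\rho:=\frac{\lambda}{c^2(j+\kappa)R^2}.
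\]
Then $\rho\le\lambda/(c^2(j+1))$ and $N^2\rho\le\lambda(j+\kappa)$. The series $A_s(\zeta^Qe^{-Qt})$ is majorized coefficientwise by $aH\exp(2QN^2t/(rh))$. Therefore
\[
|G_j(\zeta)|\le B(\zeta):=aH\,M_j(\zeta)\,\rho^{-j}\exp\left(\frac{2Q\lambda(j+\kappa)}{rh}\right).
\]
Now use $(j+\kappa)^j\le e^{j+\kappa}j!$, together with \eqref{majorant}, \eqref{condition}, \eqref{Vkappa} and Lemma \ref{size}. We find an $\eta>0$ such that
\begin{equation}\label{ratio}
\frac{\|B\|}{W'(c,j)}\le C\,N^{h+2}R^{2j}c^{-h-\frac52}e^{-\eta j}.
\end{equation}

If $\tau>N$, then $R=1$ and $N<c(j+\kappa)$. The right side of \eqref{ratio} is then at most $Cc^{-1/2}(j+\kappa)^{h+2}e^{-\eta j}$, which tends to $0$ as $\tau\to\infty$. So for large $N$, the leading pair of a nonzero $G$ has $\tau\le N$.

Now restrict to those $A_s$ whose coefficients lie in $[0,H)$. There are $H^{ra}\ge\exp(2N^2\log N)$ choices. We count the possible lists of values $G_j(\zeta)$ with $\tau\le N$, one pair at a time. Suppose that the values at the pairs before $(c,j)$ are fixed. Then the difference of two distinct possible values of $G_j$ has geometric mean at least $W'(c,j)$. Put $\epsilon:=\min(1,W'(c,j)/\|B\|)$. At each infinite place of $\Q(\zeta)$, cut the interval or disc of radius $B(\zeta)$ into cells of diameter less than $\epsilon B(\zeta)$. Two distinct values cannot lie in the same cell at every place. So there are at most $(C/\epsilon)^{\varphi(c)}$ of them, and by \eqref{ratio} this is at most $(CN^{h+2}R^{2j})^{\varphi(c)}$.

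Summing over the pairs with $\tau\le N$, we have
\[
\sum\varphi(c)\le\sum_{j\ge0}\frac{N^2}{(j+\kappa)^2}\le\frac{N^2}{h+2}
\]
and
\[
\sum2j\varphi(c)\log R\le\sum_{c\le N}c\sum_{1\le j\le N/c}2j\log\frac N{cj}=\frac12N^2\log N+O(N^2).
\]
So the number of lists is at most $\exp(\frac32N^2\log N+O(N^2))$. For large $N$, two different choices of $(A_s)$ give the same list. Their difference gives a $G$ with no leading pair, that is, $G=0$.
\end{proof}

\subsection{Congruences and $p$-adic measures}

Every $F\in\Z_p[[1-q]]$ can be written as $F=\int_{\Z_p}q^x\,d\mu(x)$ for a unique $\Z_p$-valued measure $\mu$. The operator $\theta$ corresponds to multiplication by $x$. If $F$ comes from $\cH$, then $q^aF_{(a)}(q^p)$ corresponds to the restriction of $\mu$ to $a+p\Z_p$. By Habiro's theorem, $F_{(a)}=0$ if and only if this restriction is zero.

\begin{lemma}\label{support}
Let $U\subset\Z_p$ be a ball and let $e\ge0$. Suppose that
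\[
p^eH_B\left(p^An-1\right)\equiv0\pmod{p^A}
\]
for all $A,n\ge1$ and all integers $B$ with $-B\in U$. Then $\mu$ vanishes on $U$. For $U=a+p\Z_p$ and $e=0$, the converse also holds.
\end{lemma}

\begin{proof}
For a fixed $B$, the congruences say that $p^eH_B(m-1)\in m\Z_p$ for all $m\ge1$. This means that $p^eq^{B-1}F$ is the derivative of an element of $\Z_p[[1-q]]$, or that $p^e\mu=(x+B)\nu$ for a $\Z_p$-valued measure $\nu$. It follows that $p^e\mu(-B+p^A\Z_p)\in p^A\Z_p$. For all large $A$, a given ball in $U$ is a disjoint union of such sets, so its measure is zero. Conversely, if $\mu$ vanishes on $-B+p\Z_p$, then $x+B$ is a unit on the support of $\mu$, and we may take $\nu=\mu/(x+B)$.
\end{proof}

\section{Proof of Theorem \ref{valence} and Corollary \ref{gap}}\label{ProofValence}

Applied to the derivatives of $F$, Theorem \ref{criterion} produces a differential equation. We first show that such an equation forces $F$ to be a Laurent polynomial.

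\begin{lemma}\label{algebraic}
If $F\in\cH$ is algebraic over $\Q(q)$, then $F\in\Z[q^{\pm1}]$.
\end{lemma}

\begin{proof}
Suppose first that $F$ is integral over $\Z[q]$. Then its values at the roots of unity are bounded. Write $F\equiv\sum_{r\bmod n}Z(r,n)q^r\pmod{q^n-1}$. By Parseval's identity, $\sum_rZ(r,n)^2$ is bounded. If $n\mid n'$, then $Z(r,n)$ is the sum of the $Z(r',n')$ with $r'\equiv r\pmod n$. So along $n=1!,2!,\dots$ the number of nonzero $Z(r,n)$ is nondecreasing and bounded, and hence eventually constant. It follows that there are distinct $x_1,\dots,x_s\in\widehat\Z$ and nonzero integers $e_1,\dots,e_s$ such that
\[
F\equiv\sum_ie_iq^{x_i}\pmod{q^n-1}\qquad\text{for all }n.
\]
Fix an $n$ modulo which the $x_i$ are distinct. Let $y_i\in\Z$ be the coefficient of $q^{x_i}$ in $\theta F$ modulo $q^n-1$. Applying $\theta$ to the congruence modulo $q^{n'}-1$, we get $y_i\equiv e_ix_i\pmod{n'}$ for every multiple $n'$ of $n$. Hence $e_ix_i=y_i$, and so $x_i\in\Z$. Now $F-\sum e_iq^{x_i}$ vanishes at all roots of unity, and is therefore zero.

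In general, some nonzero polynomial multiple of $F$ is integral over $\Z[q]$. So $BF=A$ with $A,B\in\Z[q^{\pm1}]$ having no common factor and $B\ne0$. Suppose that $B$ is not a unit. Since $\Z[q^{\pm1}]$ is a Jacobson ring, it has a maximal ideal which contains $B$ but not $A$. The residue field is finite, so the image of $q$ is a root of unity, and the reduction map extends to $\cH$. This contradicts $BF=A$.
\end{proof}

\begin{lemma}\label{holonomic}
If $F\in\cH(k,V)$ satisfies a nontrivial linear differential equation over $\Q(q)$, then $F\in\Z[q^{\pm1}]$.
\end{lemma}

\begin{proof}
We may assume that $F\ne0$. Choose a root of unity $\zeta_0$ which is not a singular point of the equation. The expansion of $F$ at $\zeta_0$ lies in $\Z[\zeta_0][[q-\zeta_0]]$, and it converges together with its conjugates. So it is a $G$-function. By the theorems of the Chudnovskys and of Katz, the minimal differential operator of a $G$-function has only regular singularities (see \cite{Andre} or \cite{DGS}). The same then holds for the least common left multiple of the Galois conjugates of this operator, which we write as
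\[
L(q)\theta^n+L_1(q)\theta^{n-1}+\dots+L_n(q),\qquad L,L_i\in\Z[q].
\]
It annihilates the expansion of $F$ at $\zeta_0$, and hence $F$. Formal power series solutions converge at regular singular points, so all the series $F(\zeta e^{-t})$ converge near $t=0$.

Let $\eta>0$ be small. Put $R(\zeta):=\eta|L(\zeta)|$ if $L(\zeta)\ne0$, and $R(\zeta):=\eta$ for the finitely many other $\zeta$. Then $R(\zeta)\le1$ and $\|R\|\ge\eta$. If $L(\zeta)\neq0$, then $|L(\zeta e^{-t})|\ge|L(\zeta)|/2$ on the disc $|t|\le R(\zeta)$. On this disc the first order system satisfied by $F(\zeta e^{-t})$ and its first $n-1$ derivatives has a matrix of norm $O(1/R(\zeta))$. The initial values are $O(c^{k'})$ with $k':=k+2n$. By Gronwall's inequality,
\[
|F(\zeta e^{-t})|\le Cc^{k'}\qquad\text{for }|t|\le R(\zeta).
\]
For small $\eta$ and large $C$, this also holds at the roots of $L$.

We apply Theorem \ref{criterion}, with $\cM=\cH$, to $1,F,\dots,F^{r-1}$. Put $b:=1+\log(1/\eta)$ and fix an integer $r>2e^{3+b+\gamma}$. For any $\lambda$, we have $\lambda\le c^2(j+1)$ for all but finitely many pairs. Cauchy's estimate then gives $M_j(\zeta)\le C(j+1)c^{rk'}R(\zeta)^{-j}$. So \eqref{majorant} holds for every $\lambda$, with $rk'$ in place of $k$. Choose $h:=rk'+3$ and $\lambda:=2he^{3+b+\gamma}$. Then \eqref{condition} reads $2>4e^{3+b+\gamma}/r$, which is true. Hence $F$ is algebraic over $\Q(q)$, and Lemma \ref{algebraic} applies.
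\end{proof}

\begin{proof}[Proof of Theorem \ref{valence}]
We treat the three parts in turn.

{\bf Proof of (1):} Let $F\in\cH(k,V)$ and $r=h:=\lceil V^{2/3}\rceil$. Since $(\theta F)_j=-(j+1)F_{j+1}$, the elements $F,\theta F,\dots,\theta^{r-1}F$ lie in $\cH(k+2r-2,V)$. By Theorem \ref{criterion} and the remark after it, they are dependent over $\Z[q]$ if
\[
\log V>2eV^{-1/3}+\gamma+\log(k+3r+2).
\]
As $e^{-y}\ge1-y$, it is enough that
\[
k+3r+2<e^{-\gamma}V-2e^{1-\gamma}V^{2/3}.
\]
By hypothesis, the left side is at most $e^{-\gamma}V-4V^{2/3}+5$. Moreover $2e^{1-\gamma}<3.1$, and $k\ge0$ forces $V^{1/3}\ge7$. So the inequality holds, and Lemma \ref{holonomic} shows that $F$ is a Laurent polynomial.

{\bf Proof of (2):} By \eqref{Vkappa}, we can choose $\kappa>e^{-\gamma}V\ge k$ with $V_\kappa<V$. Fix a small $\varepsilon>0$, and consider those $F$ which satisfy \eqref{growth} for this $\varepsilon$ with a given integer $C_\varepsilon$. By Lemma \ref{size}, twice the right side of \eqref{growth} is less than $W(c,j)$ for all but finitely many pairs. By Lemma \ref{divisibility} (1), such an $F$ is determined by its coefficients at these finitely many pairs. Hence $\cH(k,V)$ is a countable union of countable sets.

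{\bf Proof of (3):} Take $\kappa:=k-2$, so that $V_\kappa>V$ by \eqref{Vkappa}. Any series $F=\sum_{(c,j)}A_{c,j}D_{c,j}$ with $A_{c,j}\in\Z[q]$ converges in $\cH$. We have
\[
F_j(\zeta)=\beta+\delta(\zeta)A_{c,j}(\zeta),
\]
where $\beta\in\Q(\zeta)$ depends only on the terms before $(c,j)$. We choose the $A_{c,j}$ in order. Let $u\le cW(c,j)$ be the integer from Lemma \ref{divisibility} (2). We can arrange that the coordinates of $F_j(\zeta)$ in the basis $1,\zeta,\dots,\zeta^{\varphi(c)-1}$ lie in $[0,u)$, and we are then still free to add $u$. For both choices, all conjugates satisfy
\[
|F_j(\zeta)|\le(\varphi(c)+1)u\le2c^2W(c,j).
\]
By Lemma \ref{size}, each of the resulting elements lies in $\cH(k,V)$. Different sequences of choices give different elements, and $\cH$ itself has the cardinality of the continuum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
For every $V$, the quantity $(CV)^j(c^jj!)^{d-2}$ is bounded. So $F\in\cH(C,V)$ for every $V$, and Theorem \ref{valence} (1) applies when $V$ is large.
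\end{proof}

\section{Proof of Theorem \ref{congruences}}\label{ProofCong}

We begin by showing that the vanishing of components makes leading coefficients more divisible.

\begin{lemma}\label{local}
Fix $\kappa$, a prime $p$, and a nonempty set $S\subset\{0,\dots,p-1\}$ with $z:=p-|S|\ge4$. Suppose that $F\in\cH$ has $F_{(a)}=0$ for $a\notin S$ and has leading pair $(c,j)$. Write $F=D_{c,j}F^*$. Then for every valuation $v$ of $\Q(\zeta)$ with $v(p)=1$,
\[
v\big(F^*(\zeta)\big)\ge\frac{(z-3)j}{p^2}-C,
\]
where $C$ depends only on $p$ and $\kappa$.
\end{lemma}

\begin{proof}
Embed $\Q(\zeta)$ in $\overline\Q_p$ by means of $v$. Write $\zeta=\zeta'\zeta''$, where $\zeta'$ has order $c'$ prime to $p$ and $\zeta''$ has order $p^e$. Put $s:=|S|$, $\mathcal O:=\Z_p[\zeta']$ and $T:=q^p-1$. The substitution $q\mapsto\zeta'q$ defines a homomorphism $\cH\to\mathcal O[[q-1]]$. Followed by evaluation at $q=\zeta''$, it gives evaluation at $\zeta$, because this is true on $\Z[q]$ and both maps are continuous. The ring $\mathcal O[[q-1]]$ is free over $\mathcal O[[T]]$ with basis $1,q,\dots,q^{p-1}$, and $F(\zeta'q)$ involves only the $q^a$ with $a\in S$.

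Up to a unit of $\mathcal O[[q-1]]$, the polynomial $D_{c,j}(\zeta'q)$ equals
\[
\prod_{r\ge0}\Phi_{p^r}(q)^{m_{c'p^r}}=(q-1)^nE,\qquad n:=m_{c'}-m_{c'p},
\]
where $E$ is a polynomial in $T$. By \eqref{md},
\begin{equation}\label{nsize}
n=(j+\kappa)p^{e-1}(p-1)+O(1).
\end{equation}
The series $G:=F(\zeta'q)/E$ is divisible by $(q-1)^n$ and has the form
\[
G=\sum_{a\in S}\sum_{i\ge0}g_{a,i}q^aT^i,\qquad g_{a,i}\in\mathcal O .
\]
We must bound the valuation of $G/(q-1)^n$ at $q=\zeta''$. Write $G=\int q^x\,d\nu$. The $\mathcal O$-valued measure $\nu$ is supported on $S+p\Z_p$ and annihilates all polynomials of degree less than $n$.

Suppose that $e=0$. The value in question is $\frac1{n!}\int P\,d\nu$ for any monic $P$ of degree $n$. Take for $P$ a power of $x$ times $\prod_{a\in S}(x-a)^{\lfloor n/s\rfloor}$. By \eqref{nsize}, the valuation is at least
\[
\left\lfloor\frac ns\right\rfloor-\frac n{p-1}=\frac{(z-1)j}{ps}+O(1),
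\]
which suffices.

Now suppose that $e\ge1$. Put $u:=\lfloor n/(s+2)\rfloor$. We claim that $v(g_{a,i})\ge u-i$ for $i<u$. We have
\[
g_{a,i}=\int_{a+p\Z_p}\binom{(x-a)/p}{i}\,d\nu(x).
\]
Let $R:=u+v(i!)$. Since the elements of $S$ are distinct modulo $p$, there is a $P_a\in\Z_p[x]$ of degree less than $Rs$ with $P_a\equiv1\pmod{(x-a)^R}$ and $P_a\equiv0\pmod{(x-a')^R}$ for the other $a'\in S$. On $\Z_p$ the binomial coefficient has valuation at least $-i-v(i!)$. Therefore
\[
g_{a,i}\equiv\int_{\Z_p}P_a(x)\binom{(x-a)/p}{i}\,d\nu(x)\pmod{p^{u-i}}.
\]
The integrand has degree less than $Rs+i\le us+2i\le n$, so the integral is zero. This proves the claim.

At $q=\zeta''$ we have $T=0$ if $e=1$, and $v(T)=p/\varphi(p^e)$ if $e\ge2$. In both cases $\min(1,v(T))\ge(p-1)/\varphi(p^e)$. So the claim gives $v(G(\zeta''))\ge u(p-1)/\varphi(p^e)$. As $v(\zeta''-1)=1/\varphi(p^e)$, we conclude from \eqref{nsize} that
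\[
v\big(F^*(\zeta)\big)\ge\frac{u(p-1)-n}{\varphi(p^e)}=\frac{(z-3)j}{s+2}+O(1).
\]
This also suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{congruences}]
We again treat the parts in turn.

{\bf Proof of (1):} The set $\cM$ in question is a $\Z[q^Q]$-module. By Lemma \ref{divisibility} (1) and Lemma \ref{local}, it has gain
\[
K:=\sum_{p\mid Q}\frac{\max(z_p-3,0)\log p}{p^2}.
\]
Apply Theorem \ref{criterion} to any $r$ elements of $\cM$, with $k+1$ in place of $k$, $h=1$ and $\lambda=eV$. Condition \eqref{condition} becomes
\[
\log V+K>b+\frac{2eQV}{r}+\gamma+\log(k+5).
\]
By hypothesis this holds if $b$ is small and $r$ is large. Hence $\cM$ has rank less than $r$.

{\bf Proof of (2):} Such an $F$ lies in some $\cH(k,V)$ with $k$ and $1/V$ integers. Since $\sum p^{-2}\log p$ converges, $F$ lies in one of the countably many modules in (1) which belong to such $k$ and $V$. A torsion-free $\Z[q^Q]$-module of finite rank is countable.

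{\bf Proof of (3):} Let $\mu_p$ be the $p$-adic measure of $F$. Its moments $\ell_j:=\theta^jF(1)$ are integers which do not depend on $p$, and $|\ell_j|\le C^{j+1}j!^2$. Put $\Delta_n:=\det(\ell_{i+j})_{0\le i,j<n}$.

Suppose that $\Delta_n=0$ for all large $n$. By Kronecker's criterion, $\sum\ell_jX^j$ is a rational function. So there is a nonzero $P\in\Z[x]$ with $P\mu_p=0$ for all $p$. Each $\mu_p$ is then a finite sum of point masses, and
\[
\sum_{j\ge0}\ell_jX^j=\sum_i\frac{e_i}{1-x_iX}
\]
with distinct $x_i\in\Z_p$ and $e_i\ne0$. The polynomial $\prod_i(x-x_i)$ is the minimal polynomial of the sequence $(\ell_j)$. It has rational coefficients and splits over $\Z_p$ for every $p$, so the $x_i$ are integers and the $e_i$ are rational. Thus a nonzero integer multiple of $F$ is a Laurent polynomial. By Lemma \ref{algebraic}, so is $F$, contrary to assumption.

Hence $\Delta_n\ne0$ for infinitely many $n$. Expanding the determinant gives
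\[
\log|\Delta_n|\le2n(n-1)\log n+O(n^2).
\]
Let $S_p$ be the set of $a$ with $F_{(a)}\neq0$, and let $s_p:=|S_p|$. We have $\Delta_n=\det(\int P_iP_j\,d\mu_p)$ for any monic polynomials $P_i$ of degree $i$. Take for $P_i$ a power of $x$ times $\prod_{a\in S_p}(x-a)^{\lfloor i/s_p\rfloor}$. We find
\[
\operatorname{ord}_p\Delta_n\ge2\sum_{i<n}\left\lfloor\frac i{s_p}\right\rfloor\ge\frac{n(n-1)}{s_p}-2n .
\]
Summing over $p\le n$ shows that $\sum_{p\le n}s_p^{-1}\log p\le2\log n+O(1)$ whenever $\Delta_n\ne0$. The result follows, since $1/s_p\ge4(p-s_p)/p^2=4z_p(F)/p^2$.
\end{proof}

\section{Proof of Theorem \ref{eichler}}\label{ProofEichler}

The idea is to replace $q^{dy^2}$ by $\cosh(yu)$. The congruences show that this preserves integrality. Because the weight is half-integral, the result is essentially a meromorphic function of $u$, as in Guinand's summation formula \cite{Guinand}. We need the following special case of the arithmetic holonomy theorems of \cite{Andre,CDT}, and we include the short proof.

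\begin{lemma}\label{holonomy}
For every $\sigma\geq 0$ there is an $r$ with the following property. Let $g_1,\dots,g_r\in\Q[[X]]$. Suppose that their coefficients up to $X^n$ have a common denominator $E_n\le Ce^{\sigma n}$, and that each $g_i(e^u-1)$ converges near $0$ and extends to a meromorphic function on $\C$. Then the $g_i$ are linearly dependent over $\Z[X]$.
\end{lemma}

\begin{proof}
Put $R:=e^{\sigma+1}$ and take $r\ge2(R+4)^2$. Choose a polynomial $P$ with $P(0)=1$ such that all the $P(u)g_i(e^u-1)$ are holomorphic for $|u|\le R$. Let $g=\sum A_ig_i$, where the $A_i$ have degree less than $a$ and integer coefficients of absolute value less than $2^a$. Suppose that $g=\alpha X^n+O(X^{n+1})$. Then $E_n\alpha\in\Z$, and Cauchy's estimate for $P(u)g(e^u-1)$ gives $|E_n\alpha|\le Ce^{(R+2)a-n}$.

Let $a$ be large. Then a nonzero $g$ vanishes to order less than $(R+3)a$. Moreover, among the $g$ for which the $A_i$ have nonnegative coefficients, the coefficient of $X^n$ takes at most $e^{(R+3)a}$ values once the earlier coefficients are fixed. So these $2^{ra^2}$ choices of $(A_i)$ give at most $e^{(R+4)^2a^2}$ series $g$, and two of them give the same one.
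\end{proof}

\begin{proof}[Proof of Theorem \ref{eichler}]
We may assume that $2d\mid\Delta$. Write $w=m+\frac12$, and let $L(f,s)$ be the entire function which continues $\sum a(n)n^{-s}$. The Mellin transform gives
\[
\widetilde f(e^{-t})\sim\sum_{j\ge0}\ell_j\frac{(-t)^j}{j!},\qquad\ell_j:=L(f,w-1-j).
\]
Each $\ell_j$ is an integer combination of $H(0),\dots,H(j)$, so $\Delta^{j+1}\ell_j\in\Z$. Define
\[
G(u):=\sum_{j\ge0}\frac{\ell_j}{d^j}\frac{u^{2j}}{(2j)!},\qquad G^*(u):=\prod_{i=0}^m\left(u\frac{d}{du}+1-2i\right)G(u).
\]

We first bound the denominators of $G^*$ as a series in $X=e^u-1$. Let $P_n\in\Q[x]$ be the polynomial with
\[
P_n(dy^2)=\frac12\left(\binom yn+\binom{-y}n\right).
\]
The coefficient $g_n$ of $X^n$ in $G(\log(1+X))$ is obtained from $P_n$ by replacing $x^j$ by $\ell_j$. Let $p\nmid\Delta$. Then $g_n=\int P_n\,d\mu$, where $\mu$ is the measure of $\sum H(n)(1-q)^n$. If $x\in\Z_p$ is not $d$ times a square, then the same is true on a ball around $x$ on which the valuation is constant. By the hypothesis and Lemma \ref{support}, $\mu$ vanishes on this ball. So $\mu$ is supported on $\{dy^2:y\in\Z_p\}$, where $P_n$ takes values in $\Z_p$. Hence $g_n\in\Z_p$. For the primes dividing $\Delta$, we note that $n!P_n$ is a polynomial in $x/d$ of degree at most $n/2$ with integer coefficients. Altogether, $\Delta^{2n+1}g_n\in\Z$.

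We have $u\frac d{du}=(1+X)\log(1+X)\frac d{dX}$. So the coefficients of $G^*$ up to $X^n$ have the common denominator $\Delta^{2n+1}\operatorname{lcm}(1,\dots,n)^{m+1}$, which is at most $Ce^{\sigma n}$ for some $\sigma$. The same bound, with the same $\sigma$, holds for every derivative of $G^*$ with respect to $u$.

We next locate the singularities of $G^*$. The function
\[
g(z):=(-i\sqrt Nz)^{-w}f\left(-\frac1{Nz}\right)=\sum_{n\ge1}b(n)e^{2\pi inz}
\]
is a cusp form of weight $w$ on $\Gamma_0(N)$ with character, and the completed $L$-functions $(\sqrt N/2\pi)^s\Gamma(s)L(\cdot,s)$ of $f$ and $g$ are exchanged by $s\mapsto w-s$ (see \cite{Shimura}). With the reflection formula, this gives
\[
\ell_j=C_1\left(-\frac N{4\pi^2}\right)^jj!\,\Gamma\left(j+\tfrac32-m\right)L(g,j+1),\qquad C_1\ne0 .
\]
Since $(2j)!=4^jj!\,\Gamma(j+\frac12)/\sqrt\pi$, we obtain
\[
G^*(u)=C_2\sum_{j\ge0}\left(j+\tfrac12\right)\left(j+\tfrac12-m\right)L(g,j+1)Y^j,\qquad Y:=-\frac{Nu^2}{16\pi^2d},\quad C_2\ne0 .
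\]
For large $J$, we have
\[
\sum_{j\ge J}L(g,j+1)Y^j=Y^J\sum_{n\ge1}\frac{b(n)}{n^J(n-Y)}.
\]
Hence $G^*$ is meromorphic on $\C$, and it has a pole at $u=2\pi i\sqrt{4dn/N}$ whenever $b(n)\ne0$.

By Lemma \ref{holonomy}, $G^*$ satisfies a nontrivial linear differential equation whose coefficients are polynomials in $e^u$. Its poles are zeros of the leading coefficient. So the numbers $\sqrt{4dn/N}$ with $b(n)\neq0$ lie in finitely many classes modulo $\Z$. If the square roots of two positive rational numbers differ by a nonzero integer, then both roots are rational. Thus $4dn/N$ is a rational square for all but finitely many $n$ with $b(n)\ne0$.

A theorem of Vign\'eras \cite{Vigneras} (see also \cite{Bruinier}) states that a nonzero modular form of half-integral weight on $\Gamma_0(N)$ with character, whose coefficients are supported on finitely many square classes, has weight $\frac12$ or $\frac32$ and is a linear combination of unary theta series. This applies to $g$. By Poisson summation, $f$ is such a combination as well.
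\end{proof}

\section{Fishburn numbers and torus knots}\label{Examples}

We finally check that the known examples have quantum modular growth. Let $r,s\ge2$ be coprime, let $A:=rs$, and let $F\in\cH$ be the Kashaev invariant of the $(r,s)$ torus knot. For the trefoil, $F$ is $q$ times Kontsevich's function. At every root of unity, the Taylor series of $F$ is the radial asymptotic expansion of
\[
-\frac12\sum_{n\ge1}n\chi(n)q^{\alpha+n^2/4A},\qquad\alpha:=\frac{A^2-r^2-s^2}{4A}.
\]
Here $\chi(n)$ is $1$ for $n\equiv\pm(A-r-s)$, is $-1$ for $n\equiv\pm(A-r+s)\pmod{2A}$, and is $0$ otherwise. This strange identity is due to Zagier \cite{Zagier} for the trefoil, to Hikami \cite{Hikami} for $r=2$, and to Chicharro Gordo \cite{Chicharro} in general.

The function $\chi_\zeta(n):=\chi(n)\zeta^{\alpha+n^2/4A}$ is even, has period $2Ac$ and mean value zero, and
\[
F(\zeta e^{-t})=-\frac{e^{-\alpha t}}2\sum_{j\ge0}\frac{L(\chi_\zeta,-2j-1)}{j!}\left(-\frac t{4A}\right)^j
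\]
(see \cite[Corollary 2.2]{Chicharro}). The Fourier coefficients $\widehat\chi_\zeta(m):=\frac1{2Ac}\sum_{n\bmod2Ac}\chi_\zeta(n)e^{-\pi imn/Ac}$ are $O(c^{-1/2})$, by the usual bound for quadratic Gauss sums. The functional equation gives
\[
L(\chi_\zeta,-2j-1)=\pm2(2j+1)!\left(\frac{Ac}\pi\right)^{2j+2}\sum_{m\ge1}\frac{\widehat\chi_\zeta(m)}{m^{2j+2}} .
\]
Since $(2j)!\le4^jj!^2$, it follows that
\[
F\in\cH\left(\frac32,\frac{\pi^2}{rs}\right).
\]
For $p\nmid2rs$, the exponents $\alpha+n^2/4A$ miss $(p-1)/2$ classes modulo $p$. Averaging the strange identity over the $p$-th roots of unity shows, as in \cite{AKL}, that $z_p(F)\ge(p-1)/2$. So the constant $\frac12$ in Theorem \ref{congruences} (3) cannot be lowered, and these invariants belong to the countable set of Theorem \ref{congruences} (2). We expect that partial theta functions account for all elements with this many congruences.

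\begin{conjecture}
Let $F\in\cH$ have quantum modular growth, and suppose that $\liminf_pz_p(F)/p>0$. Then the expansion of $F$ at $q=1$ is a linear combination of powers of $q$ and of the formal expansions of partial theta series $\sum_{n\ge1}n^\nu\chi(n)q^{\alpha+\beta n^2}$, with $\chi$ periodic, $\nu\in\Z_{\ge0}$ and $\alpha,\beta\in\Q$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AK} S. Ahlgren and B. Kim, \emph{Dissections of a ``strange'' function}, Int. J. Number Theory \textbf{11} (2015).

\bibitem{AKL} S. Ahlgren, B. Kim and J. Lovejoy, \emph{Dissections of strange $q$-series}, Ann. Comb. \textbf{23} (2019), 427--442.

\bibitem{Andre} Y. Andr\'e, \emph{$G$-functions and geometry}, Vieweg, 1989.

\bibitem{AS} G. Andrews and J. Sellers, \emph{Congruences for the Fishburn numbers}, J. Number Theory \textbf{161} (2016).

\bibitem{Apostol} T. Apostol, \emph{Resultants of cyclotomic polynomials}, Proc. Amer. Math. Soc. \textbf{24} (1970).

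\bibitem{Bhargava} M. Bhargava, \emph{$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. \textbf{490} (1997).

\bibitem{Bijaoui} C. Bijaoui, H. Boden, B. Myers, R. Osburn, W. Rushworth, A. Tronsgard and S. Zhou, \emph{Generalized Fishburn numbers and torus knots}, J. Combin. Theory Ser. A \textbf{178} (2021), 105355.

\bibitem{BR} K. Bringmann and L. Rolen, \emph{Half-integral weight Eichler integrals and quantum modular forms}, J. Number Theory \textbf{161} (2016).

\bibitem{Bruinier} J. Bruinier, \emph{On a theorem of Vign\'eras}, Abh. Math. Sem. Univ. Hamburg \textbf{68} (1998).

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem{Chicharro} D. Chicharro Gordo, \emph{Strange identities for torus knots}, arXiv:2612.41011.

\bibitem{DGS} B. Dwork, G. Gerotto and F. Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Studies 133, Princeton, 1994.

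\bibitem{Gallagher} P. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971).

\bibitem{GL} S. Garoufalidis and T. L\^e, \emph{Gevrey series in quantum topology}, J. Reine Angew. Math. \textbf{618} (2008).

\bibitem{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier, \emph{The Habiro ring of a number field}, arXiv:2412.04241.

\bibitem{Garvan} F. Garvan, \emph{Congruences and relations for $r$-Fishburn numbers}, J. Combin. Theory Ser. A \textbf{134} (2015).

\bibitem{Goswami} A. Goswami, \emph{Congruences for generalized Fishburn numbers at roots of unity}, arXiv:2006.09659.

\bibitem{GKR} P. Guerzhoy, Z. Kent and L. Rolen, \emph{Congruences for Taylor expansions of quantum modular forms}, Res. Math. Sci. \textbf{1} (2014); arXiv:1411.1047.

\bibitem{Guinand} A. Guinand, \emph{Concordance and the harmonic analysis of sequences}, Acta Math. \textbf{101} (1959).

\bibitem{Habiro} K. Habiro, \emph{Cyclotomic completions of polynomial rings}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1127--1146.

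\bibitem{Hall} R. Hall, \emph{On pseudo-polynomials}, Mathematika \textbf{18} (1971).

\bibitem{Hikami} K. Hikami, \emph{$q$-series and $L$-functions related to half-derivatives of the Andrews--Gordon identity}, Ramanujan J. \textbf{11} (2006), 175--197.

\bibitem{KP} J. Kaczorowski and A. Perelli, \emph{On the structure of the Selberg class, VII: $1<d<2$}, Ann. of Math. \textbf{173} (2011).

\bibitem{PZ} A. Perelli and U. Zannier, \emph{On recurrent mod $p$ sequences}, J. Reine Angew. Math. \textbf{348} (1984).

\bibitem{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973).

\bibitem{Straub} A. Straub, \emph{Congruences for Fishburn numbers modulo prime powers}, Int. J. Number Theory \textbf{11} (2015).

\bibitem{Vigneras} M.-F. Vign\'eras, \emph{Facteurs gamma et \'equations fonctionnelles}, in Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977.

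\bibitem{Zagier} D. Zagier, \emph{Vassiliev invariants and a strange identity related to the Dedekind eta-function}, Topology \textbf{40} (2001), 945--960.

\bibitem{Zagier-Clay} D. Zagier, \emph{Quantum modular forms}, Clay Math. Proc. \textbf{11} (2010), 659--675.

\end{thebibliography}

\end{document}
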